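\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Coexistence of equilibrium states]{On non-uniform specification and the coexistence of equilibrium states in expansive systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In \cite{pavlov}, Pavlov proved that an expansive system has a unique equilibrium state if its specification gaps $f(n)$ and the variations $g(n)$ of the partial sums of the potential grow sublogarithmically. We describe what these hypotheses imply when $f$ and $g$ grow logarithmically or faster.

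We first prove a phase rule: if gluing orbit segments of length $n$ costs at most $C \ln n$, where $C\ge 1$, then the averages of a regular observable over the equilibrium states with normal fluctuations form a set of Hausdorff dimension at most $2(C-1)$. We then prove a general converse. If the partition function of a submultiplicative weight exceeds its exponential rate by at most $e^{\rho(n)}$, then its equilibrium states are exactly those of a continuous potential with $g(n)$ asymptotic to $\rho(n) + \ln n$.

Together these show that a $d$-dimensional family of Bernoulli measures can coexist exactly when $C \geq 1 + d/2$, and that above the logarithmic scale a counting bound is the only restriction on the set of equilibrium states. Finally, we show that already for $C = 1$ every metrizable Choquet simplex is a simplex of equilibrium states and a unique equilibrium state can be K without being Bernoulli, and that for $C = 3$ every pressure function on $[1,\infty)$ occurs.
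\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The number of equilibrium states of a system $(X,T)$ for a potential $\phi$ is governed by how easily orbit segments can be glued together and by how regular $\phi$ is. Bowen \cite{bowen} showed that an expansive system has only one, provided that segments can be glued with gaps of bounded length and that the partial sums $S_n\phi$ vary by a bounded amount over points whose first $n$ iterates are close. Pavlov allowed these two bounds to be functions $f(n)$ and $g(n)$ of the length of the segments. (Section~\ref{defs} has the formal definitions.)

\begin{theorem}[\cite{pavlov}, Theorem 1.2 and Corollary 1.6]\label{oldthm}
Let $(X,T)$ be expansive with non-uniform specification with gap bounds $f(n)$, and let $\phi$ have partial sum variation bounds $g(n)$. If $\liminf_n (f(n)+g(n))/\ln n = 0$, then $\phi$ has a unique equilibrium state, and it has the K-property.
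\end{theorem}

Uniqueness can fail once $f$ or $g$ grows logarithmically \cite{hofbauer, KOR, pavlovspec}. If $g$ is not restricted at all, then almost nothing can be said: on a full shift, every finite set of ergodic measures, and many infinite ones, is the set of ergodic equilibrium states of a continuous potential \cite{IP}. In this work we treat the range between these two regimes. We prove a general bound on how many equilibrium states can coexist for given $f$ and $g$, and a general construction which attains it.

The two functions enter through the \emph{gluing cost} and its logarithmic rate,
\begin{equation}\label{cost}
c(n) = g(n) + (P(\phi) - \min \phi) f(n), \qquad C = \liminf_{n \to \infty} \frac{c(n)}{\ln n}.
\end{equation}
We measure the size of an invariant measure $\mu$ by a number $D(\mu) \geq 0$. It is twice the logarithmic growth rate of the amount by which the entropy of the first $n$ iterates exceeds $nh(\mu)$. It vanishes for a Bernoulli measure, and the factor $2$ is chosen so that a smooth mixture of a $d$-parameter family of Bernoulli measures has $D = d$. Our first result is a form of the Gibbs phase rule.

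\begin{theorem}\label{rule}
Let $(X,T)$ be expansive with non-uniform specification, and let $\phi$ be a potential for which $C < \infty$.
\begin{enumerate}
\item Any two mutually singular equilibrium states $\mu, \nu$ satisfy
\[
D(\mu) + D(\nu) \leq 4(C-1).
\]
In particular, the equilibrium state is unique if $C < 1$.
\item Let $C \geq 1$ and let $\psi: X \to \R^m$ be continuous with the Bowen property. The values $\int \psi \, d\mu$, where $\mu$ ranges over the equilibrium states for which $S_n \psi$ has variance $O(n)$, form a set of Hausdorff dimension at most $2(C-1)$.
\end{enumerate}
\end{theorem}

Our second result goes in the opposite direction. A \emph{weight} is a submultiplicative function $W$ on the words over a finite alphabet $A$. It has a pressure $P(W)$ and equilibrium states, and its \emph{excess} is $\ln \sum_{|w| = n} W(w) - nP(W)$. Examples come from the language of a subshift, from norms of matrix products, and from the maximum likelihood over a family of processes. No gluing property or continuity is assumed of $W$. We call a function $\rho \geq 0$ \emph{regular} if it is nondecreasing and $\rho(n)/n$ is nonincreasing with limit $0$.

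\begin{theorem}\label{realize}
Let $W$ be a weight whose excess is at most a regular function $\rho(n)$. Then there is a continuous potential $\phi$ on $A^{\Z}$ with partial sum variation bounds
\[
g(n) = (1 + o(1)) (\rho(n) + \ln n)
\]
which has the same pressure and exactly the same equilibrium states as $W$. Moreover, $t\phi$ and $W^t$ have the same pressure and equilibrium states for every $t \geq 1$ such that the excess of $W^t$ is at most $\rho(n)$.
\end{theorem}

There is a parallel, and easier, statement for gaps.

\begin{theorem}\label{hull}
Let $Y$ be a subshift of entropy $h > 0$ with at most $e^{nh + \rho(n)}$ words of length $n$, where $\rho$ is regular. Let $f$ be nondecreasing, with
\[
h f(n) \geq \rho(n) + \ln n + 2 \ln(1 + \ln n) + 3 - \ln(1 - e^{-h}).
\]
Then $Y$ is contained in a subshift which has non-uniform specification with gap bounds $f(n)$ and has the same measures of maximal entropy as $Y$.
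\end{theorem}

It is well known that specification properties bound the partition function from above. Theorem~\ref{realize} shows that, above the logarithmic scale, this bound is their only consequence for the set of equilibrium states.

\begin{corollary}\label{equiv}
Let $\rho$ be regular with $\rho(n)/\ln n \to \infty$. A set of measures on $A^{\Z}$ is the set of equilibrium states of a potential with $g(n) \leq (1+o(1))\rho(n)$ if and only if it is the set of equilibrium states of a weight with excess at most $(1+o(1))\rho(n)$.
\end{corollary}

At the logarithmic scale, Theorems~\ref{rule} and \ref{realize} give the same constant.

\begin{corollary}\label{sharp}
Let $\Theta$ be a compact set of strictly positive probability vectors on $A$, with at least two points, whose Hausdorff and upper box dimensions both equal $d$. There is a potential on $A^{\Z}$ with $g(n) = (1 + d/2 + o(1)) \ln n$ whose ergodic equilibrium states are exactly the Bernoulli measures with marginals in $\Theta$. Every potential for which all of these are equilibrium states has $\liminf_n g(n)/\ln n \geq 1 + d/2$.
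\end{corollary}

For instance, an interval of Bernoulli measures can first coexist at $g(n) \sim \frac32 \ln n$. The case $d = 0$ gives the value $1$ for the transition point which was placed in $[\frac16, 1]$ in \cite[Remark 1.13]{pavlov}. Our last theorem shows that the transition is abrupt.

\begin{theorem}\label{flex}
Let $\Sigma$ be a nonempty metrizable Choquet simplex.
\begin{enumerate}
\item There is a potential on $\{0,1\}^{\Z}$ with $g(n) = (1+o(1)) \ln n$ whose set of equilibrium states is affinely homeomorphic to $\Sigma$.
\item There is a potential on $\{0,1\}^{\Z}$ with $g(n) = (1+o(1)) \ln n$ whose equilibrium state is unique and has the K-property, but is not Bernoulli.
\item For every continuous $\psi$ on $A^{\Z}$ there is a potential $\phi$ with $g(n) = (3+o(1)) \ln n$ such that $P(t\phi) = P(t\psi)$ for all $t \geq 1$.
\item For every nondecreasing $f \geq 1$ with $\liminf_n f(n)/\ln n > 0$, there is a subshift with non-uniform specification with gap bounds $f(n)$ whose set of measures of maximal entropy is affinely homeomorphic to $\Sigma$.
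\end{enumerate}
\end{theorem}

\begin{remark}
By Theorem~\ref{flex}(1), the ergodic equilibrium states can form an arc when $C = 1$. So the variance hypothesis in Theorem~\ref{rule}(2) cannot be dropped. By Theorems~\ref{oldthm} and \ref{flex}(4), a given gap function either forces a unique measure of maximal entropy or allows every simplex.
\end{remark}

Several earlier works construct potentials with prescribed behavior. Bruin and Leplaideur \cite{BL} gave potentials which freeze onto the Fibonacci subshift, and Chazottes, Kucherenko and Quas \cite{CKQ} did so for arbitrary subshifts, with explicit decay rates. Obstructions to freezing are studied in \cite{JLS}. Kucherenko and Quas \cite{KQ} showed that the pressure function of a continuous potential is essentially arbitrary on a half-line. Theorem~\ref{realize} applies to arbitrary weights, and Theorem~\ref{flex}(3) places the phenomenon of \cite{KQ} at the smallest order of growth which Theorem~\ref{oldthm} allows. For recent work on the K and Bernoulli properties of unique equilibrium states, see \cite{wang, austin}. To our knowledge, no bound on the dimension of the set of equilibrium states in terms of $f$ and $g$ was known.

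The proof of Theorem~\ref{rule} follows the plan of \cite{pavlov}, including its use of the maximal ergodic theorem to recognize where an orbit switches from one equilibrium state to another. We switch many times rather than once, so that each segment pays a single gluing cost, and we count both the switching time and the information carried by the segment. Comparing the energy of an interface with the entropy of its position is a classical idea; see \cite{SS} and, in a related form, \cite{berbee}. The costs $\ln n$ for a switch and $\frac12 \ln n$ for a parameter are familiar from universal coding \cite{rissanen, merhav}.

For Theorem~\ref{realize}, we replace $W$ by the best score of a parsing into blocks, with a charge for each block. The resulting function of words is almost additive, but it is not a partial sum. Cuneo \cite{cuneo} showed that such a function is within $o(n)$ of the partial sums of a continuous potential. The main step here is to refine this so that asymptotically nothing is lost in the variations. The subshift in Theorem~\ref{hull} is a general form of the examples in \cite{KOR, pavlovspec}.

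\begin{remark}
We do not identify the $o(\ln n)$ terms. Our constructions are symbolic, and we do not treat the non-uniform transitivity of \cite{pavlov}.
\end{remark}

Section~\ref{defs} gives definitions and background. Section~\ref{approx} proves the approximation result for almost additive functions. Section~\ref{proofs} proves Theorems~\ref{rule}, \ref{realize} and \ref{hull} and Corollary~\ref{equiv}. Section~\ref{examples} presents the examples which prove Corollary~\ref{sharp} and Theorem~\ref{flex}.

\section{Definitions}\label{defs}

\begin{definition}
A homeomorphism $T$ of a compact metric space $(X,d)$ is \textbf{expansive}, with constant $\delta > 0$, if any $x \neq y$ have $d(T^ix, T^iy) > \delta$ for some $i \in \Z$. We write $d_n(x,y) = \max_{0 \leq i < n} d(T^ix, T^iy)$. A set is \textbf{$(n,\epsilon)$-separated} if any two of its points have $d_n > \epsilon$. Throughout, $\eta = \delta/6$.
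\end{definition}

A \textbf{potential} is a continuous function $\phi: X \to \R$, and $S_n\phi = \sum_{i=0}^{n-1} \phi \circ T^i$. Its pressure $P(\phi)$ is the maximum of $h(\mu) + \int \phi\, d\mu$ over invariant probability measures, and the maximizers are its \textbf{equilibrium states}. We use the following standard facts \cite{walters}. The equilibrium states form a nonempty compact convex set whose extreme points are ergodic. Distinct ergodic measures are mutually singular. For any $\epsilon>0$ and any $(n,\epsilon)$-separated sets $E_n$,
\begin{equation}\label{pressure}
\limsup_{n \to \infty} \frac1n \ln \sum_{x \in E_n} e^{S_n\phi(x)} \leq P(\phi).
\end{equation}
Finally, every probability vector $(p_i)$ satisfies
\begin{equation}\label{gibbs}
\sum_i p_i(a_i - \ln p_i) \leq \ln \sum_i e^{a_i}.
\end{equation}

\begin{definition}
Let $f$ be nondecreasing with nonnegative integer values. The system has \textbf{non-uniform specification with gap bounds $f(n)$} if for all points $x_1, \ldots, x_k$, lengths $n_i$, and gaps $m_i \geq \max(f(n_i), f(n_{i+1}))$, there is $z \in X$ with
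\[
d_{n_i}(T^{t_i} z, x_i) < \eta \quad (1 \leq i \leq k), \qquad t_i = \textstyle\sum_{j < i} (n_j + m_j).
\]
We say that $z$ \textbf{glues} these segments.
\end{definition}

\begin{definition}
A potential $\phi$ has \textbf{partial sum variation bounds $g(n)$}, where $g$ is nondecreasing, if $|S_n\phi(x) - S_n\phi(y)| \leq g(n)$ whenever $d_n(x,y) < \eta$. A function $\psi$ has the \textbf{Bowen property} if $|S_n\psi(x) - S_n\psi(y)|$ is bounded over all $n$ and all pairs with $d_n(x,y) \leq \delta$.
\end{definition}

\begin{remark}
In \cite{pavlov}, $f$ and $g$ are taken at scale $\delta$. By Lemma 3.1 there, passing to scale $\eta$ replaces $f(n)$ by $f(n+a)+a$ for a constant $a$. This does not increase $C$.
\end{remark}

A finite Borel partition $\mathcal{Q}$ whose atoms have $d_n$-diameter at most $\delta$ is a generator for $T^n$. Its entropy therefore satisfies $H_\mu(\mathcal{Q}) \geq nh(\mu)$.

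\begin{definition}
The \textbf{redundancy} of an invariant measure $\mu$ is $R_n(\mu) = \inf_{\mathcal{Q}} H_\mu(\mathcal{Q}) - nh(\mu) \geq 0$, where the infimum is over such partitions. We set
\[
D(\mu) = 2 \liminf_{n \to \infty} \frac{R_n(\mu)}{\ln n}.
\]
\end{definition}

On a subshift we use the metric $d(x,y) = 100^{-\min\{|i| : x_i \neq y_i\}}$ and $\delta = 1/2$. Then each of $d_n(x,y) < \eta$ and $d_n(x,y) \leq \delta$ means that $x_{[0,n)} = y_{[0,n)}$. In particular, a full shift has $f = 0$. We write $H_n(\mu)$ for the entropy of the law of $x_{[0,n)}$.

\begin{definition}
A \textbf{weight} is a function $W \geq 0$ on nonempty words over $A$ which is positive on letters and satisfies $W(uv) \leq W(u)W(v)$. We set $Z_n(W) = \sum_{|w|=n} W(w)$ and
\[
P(W) = \lim_{n \to \infty} \frac{\ln Z_n(W)}{n}, \qquad \chi_W(\mu) = \lim_{n \to \infty} \frac1n \int \ln W(x_{[0,n)})\, d\mu.
\]
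Both limits are infima, by subadditivity, and we always assume that $P(W) > -\infty$. By (\ref{gibbs}), $h(\mu) + \chi_W(\mu) \leq P(W)$. The \textbf{equilibrium states} of $W$ are the invariant measures for which equality holds, and the \textbf{excess} of $W$ is $\ln Z_n(W) - nP(W)$.
\end{definition}

\begin{remark}\label{majorant}
Suppose that $r(n) \leq (\alpha + o(1))\rho_0(n)$, where $\rho_0$ is regular and unbounded; for example, $\rho_0(n) = 1 + \ln n$. Then $r$ has a regular majorant $\rho \leq (\alpha + o(1))\rho_0$. Indeed, choose $B_j \geq 0$ with $r \leq (\alpha + 1/j)\rho_0 + B_j$, and take the infimum of these functions over $j$.
\end{remark}

\section{Approximation of almost additive functions by partial sums}\label{approx}

In this section $\gamma \geq 1$ is regular and unbounded. We fix a real function $\Phi$ on words which vanishes on the empty word and satisfies
\begin{equation}\label{almost}
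0 \leq \Phi(uv) - \Phi(u) - \Phi(v) \leq \gamma(|u|)
\end{equation}
for all words $u, v$ with $u$ nonempty. Call a potential $\theta$ on $A^{\Z}$ \textbf{$N$-accurate} if
\[
-1 \leq S_n\theta(x) - \Phi(x_{[0,n)}) \leq \gamma(n) + 1 \quad \text{for all } x \text{ and all } 1\leq n \leq N.
\]

\begin{lemma}\label{accurate}
For every $N$ there is an $N$-accurate potential.
\end{lemma}

\begin{proof}
Put $\psi_m(x) = \Phi(x_{[0,m)}) - \Phi(x_{[1,m)})$. By (\ref{almost}), all of the $\psi_m$ are bounded by $b = \max_{a \in A} |\Phi(a)| + \gamma(1)$. Let $\theta = \frac1M \sum_{m=1}^M \psi_m$, with $M>N$.

In the sum $M S_n\theta(x) = \sum_{t=0}^{n-1} \sum_{m=1}^M \psi_m(T^tx)$, group the terms by $j = t + m$. For each $j$ with $n \leq j \leq M$ the group has $n$ terms, and it telescopes to $\Phi(x_{[0,j)}) - \Phi(x_{[n,j)})$. By (\ref{almost}), this lies in the interval $\Phi(x_{[0,n)}) + [0, \gamma(n)]$. There are $n(n-1)$ other terms. So $S_n\theta(x)$ is within $2bn^2/M$ of that interval, and it suffices to take $M \geq 2bN^2$.
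\end{proof}

These potentials need not converge as $N \to \infty$. We can force convergence by averaging their differences along orbits, as in \cite{cuneo}. Averaging at one scale would multiply the variations at that scale by a constant, so we spread each difference over many scales.

\begin{theorem}\label{additive}
There are a continuous potential $\phi$ and a function $e(n) = o(\gamma(n))$ such that, for all $x$ and $n$,
\[
-e(n) \leq S_n\phi(x) - \Phi(x_{[0,n)}) \leq \gamma(n) + e(n).
\]
In particular, $\phi$ has partial sum variation bounds $(1+o(1))\gamma(n)$.
\end{theorem}

\begin{proof}
Choose $M_1 < M_2 < \cdots$ with
\begin{equation}\label{scales}
\gamma(M_{j+1}) \geq 2\gamma(M_j), \qquad \frac{\gamma(M_{j+1})}{M_{j+1}} \leq \frac12 \cdot \frac{\gamma(M_j)}{M_j}.
\end{equation}
For $k \geq 1$, let $\theta_k$ be $M_{(k+1)^2}$-accurate. For $k^2 \leq j < (k+1)^2$, define
\[
\Delta_j = \frac{\theta_{k+1} - \theta_k}{2k+1}, \qquad \phi_j = \theta_k + (j - k^2)\Delta_j, \qquad w_j = \frac{3}{2k+1}.
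\]
Then $\phi_{j+1} = \phi_j + \Delta_j$ for all $j$, and $w_j \to 0$. Since $\phi_j$ is a convex combination of $\theta_k$ and $\theta_{k+1}$, it is $M_j$-accurate. Since $\theta_k$ and $\theta_{k+1}$ are both $M_j$-accurate,
\[
\|S_n \Delta_j\|_\infty \leq \frac{\gamma(n)+2}{2k+1} \leq w_j \gamma(M_j) \quad \text{for } n \leq M_j.
\]
Put $\overline{\Delta}_j = \frac{1}{M_j} S_{M_j}\Delta_j$ and $u_j = \frac{1}{M_j} \sum_{i=0}^{M_j - 1} S_i \Delta_j$. Then
\[
\overline{\Delta}_j = \Delta_j + u_j \circ T - u_j, \qquad \|u_j\|_\infty \leq w_j\gamma(M_j), \qquad \|\overline{\Delta}_j\|_\infty \leq w_j \frac{\gamma(M_j)}{M_j}.
\]
By (\ref{scales}), the series $\phi = \phi_1 + \sum_j \overline{\Delta}_j$ converges uniformly, so $\phi$ is continuous.

Now let $M_{J-1} \leq n < M_J$. We have $\phi = \phi_J + \sum_{j<J}(u_j \circ T - u_j) + \sum_{j \geq J} \overline{\Delta}_j$. Using (\ref{scales}) and the regularity of $\gamma$,
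\[
\|S_n\phi - S_n\phi_J\|_\infty \leq 2\sum_{j<J} w_j \gamma(M_j) + n \sum_{j \geq J} w_j \frac{\gamma(M_j)}{M_j} \leq 4\gamma(n) \sum_{j \geq 1} w_j 2^{-|j-J|}.
\]
The last sum tends to $0$ as $J \to \infty$. Since $\phi_J$ is $M_J$-accurate and $\gamma$ is unbounded, the theorem follows.
\end{proof}

\section{Proofs of Theorems~\ref{rule}, \ref{realize} and \ref{hull}}\label{proofs}

Until the end of the proof of Theorem~\ref{rule}, $(X,T)$ is expansive with non-uniform specification. We subtract a constant from $\phi$ so that $P(\phi) = 0$; this changes neither $c(n)$ nor the equilibrium states. Suppose that $z$ glues $k$ segments $(x_i, n_i)$, all of length at most $n$, with all gaps equal to $f(n)$. With $L = \sum_i (n_i + f(n))$, the definition of $c$ gives
\begin{equation}\label{glue}
S_L\phi(z) \geq \sum_{i=1}^k S_{n_i}\phi(x_i) - k\,c(n).
\end{equation}
For a finite set $E$, write $\Lambda_n(E) = \sum_{x \in E} e^{S_n\phi(x)}$. The first lemma is \cite[Theorem 4.3]{pavlov}, and we include its short proof.

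\begin{lemma}\label{upper}
Every $(n,3\eta)$-separated set $E$ has $\Lambda_n(E) \leq e^{c(n)}$.
\end{lemma}

\begin{proof}
Glue every $k$-tuple of points of $E$, with lengths $n$ and gaps $f(n)$. The resulting points are $(L,\eta)$-separated for $L = k(n+f(n))$. By (\ref{glue}), their total weight is at least $(\Lambda_n(E)e^{-c(n)})^k$. Let $k \to \infty$ and use (\ref{pressure}).
\end{proof}

The next lemma refines \cite[Theorem 4.7]{pavlov}. It keeps the redundancy, and it avoids a loss of $g(n)$ by choosing points greedily.

\begin{lemma}\label{lower}
Let $\mu$ be an equilibrium state, and let $B$ be a Borel set with $\mu(B) \geq 1 - \tau$, where $0\le\tau \leq 1/2$. For every $n$ there is an $(n,3\eta)$-separated set $E \subset B$ with
\[
\ln \Lambda_n(E) \geq R_n(\mu) - 2\tau c(n) - 4.
\]
\end{lemma}

\begin{proof}
Choose a point of $B$ at which $S_n\phi$ is within $1$ of its supremum over $B$. The points of $B$ within $d_n$-distance $3\eta$ of it form a first atom. Remove this atom and repeat. The chosen points form an $(n,3\eta)$-separated set $E$, so the process stops. Doing the same in $X \setminus B$ gives a set $E'$.

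We obtain a partition $\mathcal{Q}$ of $X$ into atoms of $d_n$-diameter at most $6\eta = \delta$. On each atom $Q$, we have $S_n\phi \leq S_n\phi(x_Q) + 1$, where $x_Q$ is the chosen point. Since $h(\mu) = -\int \phi\, d\mu$, applying (\ref{gibbs}) separately inside and outside $B$ gives
\begin{align*}
R_n(\mu) &\leq H_\mu(\mathcal{Q}) + \int S_n\phi\, d\mu \leq 1 + \sum_Q \mu(Q)\big(S_n\phi(x_Q) - \ln \mu(Q)\big) \\
&\leq 1 + \ln 2 + \mu(B) \ln \Lambda_n(E) + (1 - \mu(B)) \ln \Lambda_n(E').
\end{align*}
By Lemma~\ref{upper}, $\mu(B) \ln \Lambda_n(E) \geq R_n(\mu) - \tau c(n) - 2$. The claim follows because $\frac12 \leq \mu(B) \leq 1$ and $R_n(\mu) \geq 0$.
\end{proof}

With $B = X$, the two lemmas give $R_n(\mu) \leq c(n) + 4$. So $D(\mu) \leq 2C$ for every equilibrium state.

\begin{proof}[Proof of Theorem~\ref{rule}(1)]
Let $\mu \perp \nu$ be equilibrium states. Then $X$ contains two points at distance more than $\delta$, and gluing these in all possible orders shows that $h_{\rm top}(T) > 0$. Since $-\min\phi \geq h_{\rm top}(T)$, we have $f(n) = O(c(n))$.

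Fix $0 < \tau < 1/2$. By singularity, there is a continuous $\xi: X \to [0,1]$ with $\int \xi\, d\mu < \tau/8$ and $\int (1 - \xi)\, d\nu < \tau/8$. Let $B_\ell$ be the set of $x$ for which the average of $\xi(T^ix)$ over every initial and every terminal subinterval of $[0,\ell)$ is at most $1/4$. Define $B'_\ell$ in the same way, with all of these averages at least $3/4$. The maximal ergodic theorem for $T$ and $T^{-1}$ gives $\mu(B_\ell), \nu(B'_\ell) \geq 1 - \tau$. Let $E_\ell \subset B_\ell$ and $E'_\ell \subset B'_\ell$ be the $(\ell, 3\eta)$-separated sets given by Lemma~\ref{lower} for $\mu$ and $\nu$ respectively.

By expansivity and compactness, there is $N \geq 1$ such that $|\xi(x) - \xi(y)| \leq 1/4$ whenever $d(T^ix, T^iy) \leq \delta$ for all $|i| \leq N$. Consequently, if two orbits stay within $\delta$ of each other on an interval of length at least $9N$, then the averages of $\xi$ along them on that interval differ by at most $1/4 + 2/9 < 1/2$.

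Fix a large $n$. Let $F = f(n)$, and let $\mathcal{I}$ be the set of multiples of $F + 9N$ in $[n/2, n]$. A \emph{list} consists of lengths $\ell_1, \ldots, \ell_{2k} \in \mathcal{I}$ and points $x_i$, with $x_i \in E_{\ell_i}$ for odd $i$ and $x_i \in E'_{\ell_i}$ for even $i$. For each list choose a point which glues it with all gaps equal to $F$. We claim that the points coming from distinct lists with the same total length $L = \sum_i (\ell_i + F)$ are $(L,\eta)$-separated.

If two lists have the same lengths, then they differ in some point $x_i$. The claim then holds because $E_\ell$ and $E'_\ell$ are $(\ell,3\eta)$-separated.

Otherwise, let $i$ be the first index at which the lengths differ, say $\ell_i < \ell'_i$. Then $i < 2k$, since the total lengths agree. The $i$th segments of the two lists begin at the same time $t$. The interval
\[
I = [t + \ell_i + F,\ t + \ell'_i)
\]
has length between $9N$ and $n/2$. So it is an initial part of segment $i+1$ of the first list, and a terminal part of segment $i$ of the second. These two segments have opposite parity, so their averages of $\xi$ on $I$ differ by at least $1/2$. They must therefore be more than $\delta$ apart at some time in $I$. At that time the glued orbits are more than $\delta - 2\eta > \eta$ apart. This proves the claim.

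Put $a = \sum_{\ell \in \mathcal{I}} \Lambda_\ell(E_\ell)$ and $a' = \sum_{\ell \in \mathcal{I}} \Lambda_\ell(E'_\ell)$. The total length is at most $2k(n+F)$. So by (\ref{glue}), for some $L$ with $k \leq L \leq 2k(n+F)$ there is an $(L,\eta)$-separated set of weight at least
\[
\frac{(a a' e^{-2c(n)})^k}{2k(n+F)}.
\]
Letting $k \to \infty$, (\ref{pressure}) gives $aa' \leq e^{2c(n)}$.

Finally, let $n \to \infty$ along a sequence on which $c(n)/\ln n \to C$. Then $F = O(\ln n)$, and so $|\mathcal{I}| = n^{1-o(1)}$. Since $c$ is nondecreasing, Lemma~\ref{lower} gives
\[
\ln a \geq (1 + D(\mu)/2 - 2\tau C - o(1)) \ln n,
\]
and likewise for $a'$ and $\nu$. Hence $2 + \frac12(D(\mu) + D(\nu)) - 4\tau C \leq 2C$, and we let $\tau \to 0$.

If the equilibrium state is not unique, then there are two ergodic ones. These are mutually singular, and so $C \geq 1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rule}(2)]
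Write $y(\mu) = \int \psi\, d\mu$. Let $\mathcal{N}_K$ be the compact set of equilibrium states satisfying $\int |S_n\psi - ny(\mu)|^2 d\mu \leq Kn$ for all $n$. Hausdorff dimension is countably stable, so it suffices to bound the dimension of each compact set $y(\mathcal{N}_K)$. Suppose that this dimension exceeds some $s > 0$.

By Frostman's lemma, $y(\mathcal{N}_K)$ carries a probability measure giving mass $O(r^s)$ to every ball of radius $r$. This measure has no atoms. Its normalized restrictions to two disjoint compact sets $F_1, F_2$ of positive mass have the same property. Lift them to probability measures $\sigma_1, \sigma_2$ on $\mathcal{N}_K$, and let $\mu_i = \int \mu\, d\sigma_i(\mu)$. These are equilibrium states. The limit of $\frac1n S_n\psi$ lies in $F_i$ for $\mu_i$-almost every point, so $\mu_1 \perp \mu_2$.

We show that $D(\mu_i) \geq s$. Let $\mathcal{Q}$ be a finite partition into atoms of $d_n$-diameter at most $\delta$. For each atom $Q$, let $y_Q$ be the value of $\frac1n S_n\psi$ at one of its points. Choose $\mu$ according to $\sigma_i$, and then choose $Q$ with probability $\mu(Q)$. Consider the event
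\[
|y_Q - y(\mu)| \leq n^{-1/2} \ln n.
\]
By the Bowen property and Chebyshev's inequality, it has probability $1 - o(1)$. If instead $\mu$ and $Q$ were independent with the same marginals, it would have probability $O((n^{-1/2}\ln n)^s)$. Relative entropy does not increase when we pass to a two-set partition. So the mutual information of $\mu$ and $Q$ satisfies
\[
H_{\mu_i}(\mathcal{Q}) - \int H_\mu(\mathcal{Q})\, d\sigma_i(\mu) \geq (s/2 - o(1)) \ln n,
\]
uniformly in $\mathcal{Q}$. We also have $H_\mu(\mathcal{Q}) \geq nh(\mu)$. Moreover $\int h(\mu)\, d\sigma_i(\mu) = h(\mu_i)$, since $h(\mu) = -\int\phi\, d\mu$ on equilibrium states. Thus $R_n(\mu_i) \geq (s/2 - o(1))\ln n$, as claimed. Part (1) now gives $s \leq 2(C-1)$.
\end{proof}

For the two constructions, we put
\[
\kappa(n) = \ln n + 2\ln(1 + \ln n) + 3.
\]
This function is regular, because $x\kappa'(x) \leq 3 \leq \kappa(x)$ for $x \geq 1$. It satisfies $\sum_{n \geq 1} e^{-\kappa(n)} \leq 2e^{-3}$.

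\begin{proof}[Proof of Theorem~\ref{realize}]
Let $\gamma = \rho + \kappa$. For a nonempty word $w$, define
\[
\Phi(w) = \max_{w = w_1 \cdots w_k} \sum_{i=1}^k \big( \ln W(w_i) - \gamma(|w_i|) \big),
\]
where the maximum is over all parsings into nonempty blocks. It is finite because letters have positive weight. Fix an optimal parsing of each $w$, and let $k(w)$ be its number of blocks.

We first check (\ref{almost}). Concatenating parsings gives $\Phi(uv) \geq \Phi(u) + \Phi(v)$. In the optimal parsing of $uv$, at most one block $u'v'$ meets both $u$ and $v$. We have $W(u'v') \leq W(u')W(v')$ and $\gamma(|u'v'|) \geq \gamma(|v'|)$. So splitting this block lowers the score by at most $\gamma(|u'|) \leq \gamma(|u|)$, which proves the upper bound in (\ref{almost}).

Let $\phi$ be the potential given by Theorem~\ref{additive}. It has the required variation bounds, and
\begin{equation}\label{close}
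S_n\phi(x) = \Phi(x_{[0,n)}) + o(n) \quad \text{uniformly in } x.
\end{equation}

Fix $t \geq 1$ for which the excess of $W^t$ is at most $\rho$; by hypothesis, $t = 1$ is allowed. Write $P = P(W^t)$. Summing over all sequences of blocks, and using $t\gamma \geq \gamma$, we get
\[
\sum_{|w| = n} e^{t\Phi(w) + k(w) - nP} \leq \sum_{k \geq 1} \Big( \sum_{m \geq 1} Z_m(W^t) e^{1 - mP - \gamma(m)} \Big)^k \leq \sum_{k \geq 1} (2e^{-2})^k \leq 1.
\]
By (\ref{gibbs}) and (\ref{close}), every invariant measure $\nu$ satisfies
\begin{equation}\label{kraft}
h(\nu) + t\int \phi\, d\nu + \limsup_{n \to \infty} \frac1n \int k(x_{[0,n)})\, d\nu \leq P.
\end{equation}
On the other hand, the parsing with one block gives $\Phi(w) \geq \ln W(w) - \gamma(|w|)$. With (\ref{close}), this shows that $P(t\phi) \geq P$ and that $\int \phi\, d\nu \geq \chi_W(\nu)$ for all $\nu$. Hence $P(t\phi) = P$, and every equilibrium state of $W^t$ is one for $t\phi$.

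Conversely, let $\nu$ be an equilibrium state for $t\phi$. By (\ref{kraft}), $\int k(x_{[0,n)})\, d\nu = o(n)$. Fix $m$ and $K > 0$. Put $\omega(v) = \max(\ln W(v), -K)$ for words $v$ of length $m$, and let $b = \max(0, \max_{a\in A} \ln W(a))$. Cut a word $w$ of length $jm$ into $j$ cells $v_1, \ldots, v_j$ of length $m$. By submultiplicativity, for each block $w_i$ of the optimal parsing, $\ln W(w_i)$ is at most $2mb$ plus the sum of $\omega$ over the cells contained in $w_i$. At most $k(w)$ cells are contained in no block. Therefore
\[
\Phi(w) \leq \sum_{i=1}^j \omega(v_i) + (2mb + K)k(w).
\]
Integrating, dividing by $jm$ and letting $j \to \infty$ gives $\int \phi\, d\nu \leq \frac1m \int \omega(x_{[0,m)})\, d\nu$. Let $K \to \infty$ and then $m \to \infty$. We obtain $\int \phi\, d\nu \leq \chi_W(\nu)$, so $\nu$ is an equilibrium state of $W^t$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{equiv}]
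One direction follows from Theorem~\ref{realize} and Remark~\ref{majorant}. For the other, given $\phi$, let $W(w)$ be the maximum of $e^{S_{|w|}\phi}$ on the cylinder of $w$. This is a weight with $P(W) = P(\phi)$ and $\chi_W(\mu) = \int \phi\, d\mu$, so it has the same equilibrium states as $\phi$. By Lemma~\ref{upper} with $f = 0$, its excess is at most $g(n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hull}]
Add a new letter $*$ to the alphabet. Let $X$ be the subshift which forbids two kinds of words:
\begin{itemize}
\item the $*$-free words which do not occur in $Y$;
\item the words $u *^m v$, where $u,v$ are nonempty and $*$-free, and $1 \leq m < \max(f(|u|), f(|v|))$.
\end{itemize}
The hypothesis gives $f \geq 1$. So joining words of $X$ by runs of $*$ which obey the gap bounds, and padding both ends by $*$, creates no forbidden word. Thus $X \supset Y$ has non-uniform specification with gap bounds $f(n)$.

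Let $k(w)$ be the number of maximal $*$-free blocks of $w$. A word of $X$ with $k \geq 1$ blocks has the form $*^a u_1 *^{m_1} u_2 \cdots u_k *^b$, with $m_i \geq f(|u_i|)$. By the hypothesis on $f$,
\[
e \sum_{n \geq 1} e^{\rho(n)} \sum_{m \geq f(n)} e^{-hm} \leq e \sum_{n \geq 1} e^{-\kappa(n)} < \frac12.
\]
When the total length is $N$, the length of $u_k$ is determined by the other lengths. So the sum of $e^{k(w) - hN}$ over the words of length $N$ in $X$ is $O(e^{\rho(N)})$. By (\ref{gibbs}), every invariant measure $\mu$ on $X$ satisfies
\[
h(\mu) + \mu\{x : x_0 = *,\ x_1 \neq *\} \leq h.
\]
Hence $X$ has entropy $h$, and its measures of maximal entropy are carried by $Y$ together with the fixed point $*^\infty$. The fixed point has entropy $0 < h$, so they are carried by $Y$.
\end{proof}

\section{Examples}\label{examples}

To apply Theorem~\ref{realize}, we need only bound the partition function of a weight and identify its equilibrium states. Our first weight is the maximum likelihood, whose partition function was introduced in coding theory by Shtarkov \cite{shtarkov}.

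\begin{example}
For $\Theta$ as in Corollary~\ref{sharp}, let $W(w) = \max_{p \in \Theta} p(w)$, where $p(w) = \prod_i p_{w_i}$.
\end{example}

\begin{proof}[Proof of Corollary~\ref{sharp}]
Let $N_a$ be the number of occurrences of $a$ in a word $w$ of length $n$. If $p, q \in \Theta$ are within $n^{-1/2}$ of each other in every coordinate, then
\[
\ln \frac{p(w)}{q(w)} \leq \sum_a N_a \frac{p_a - q_a}{q_a} = \sum_a (N_a - nq_a) \frac{p_a - q_a}{q_a} \leq \frac{K}{\sqrt n} \sum_a |N_a - nq_a|,
\]
where $K$ depends only on $\Theta$. By Hoeffding's inequality, the exponential of the right side has bounded expectation under $q$, uniformly in $n$ and $q$. The set $\Theta$ is covered by at most $n^{d/2 + o(1)}$ balls of radius $n^{-1/2}$ centered in $\Theta$. So $1 \leq Z_n(W) \leq n^{d/2 + o(1)}$, and $P(W) = 0$.

If $\nu$ is ergodic with one-letter marginal $q$, then the ergodic theorem gives $\chi_W(\nu) = \max_{p \in \Theta} \sum_a q_a \ln p_a$. Hence $h(\nu) + \chi_W(\nu) = 0$ if and only if $\nu$ is the Bernoulli measure with marginal $q$ and $q \in \Theta$. Theorem~\ref{realize} and Remark~\ref{majorant} give the required potential.

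For the lower bound, Theorem~\ref{rule}(1) gives $C \geq 1$. Then Theorem~\ref{rule}(2), with $\psi(x)$ the indicator vector of the letter $x_0$, gives $d \leq 2(C-1)$.
\end{proof}

The next two examples are hidden Markov chains with infinitely many levels, in which high levels have very little effect. Let $S_1, S_2, \ldots$ be nonempty finite sets, and put $\Omega = \prod_k S_k$ and $\Omega_k = S_1 \times \cdots \times S_k$. Let $\Pi$ be a Markov kernel from $\Omega$ to $A \times \Omega$; at each step the chain outputs a letter and moves to a new state. For $s, s' \in \Omega_k$, with cylinders $[s], [s'] \subset \Omega$, put
\[
\Pi_k(s; a, s') = \sup_{z \in [s]} \Pi(z; \{a\} \times [s']), \qquad \epsilon_k = \exp(-k|\Omega_{k+1}|).
\]
We write $P_z(w)$ for the probability that the output from the initial state $z$ begins with $w$.

\begin{lemma}\label{hidden}
Suppose that every letter can be output, and that
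\begin{equation}\label{rows}
\sum_{a, s'} \Pi_k(s; a, s') \leq 1 + \epsilon_k \quad \text{for all } k \text{ and all } s \in \Omega_k.
\end{equation}
Then there is a potential with $g(n) = (1+o(1))\ln n$ whose equilibrium states are exactly the output laws of the stationary versions of the chain.
\end{lemma}

\begin{proof}
Let $\widetilde{\Pi}_k$ be $\Pi_k$ with its rows normalized to sum to $1$. By (\ref{rows}), for each $z \in [s]$ the joint law of the output and the first $k$ levels of the new state is within $2\epsilon_k$ of $\widetilde{\Pi}_k(s;\cdot)$ in $\ell^1$. In particular, the chain is Feller and $P_z(w)$ is continuous in $z$.

By the Markov property, $W(w) = \max_z P_z(w)$ is a weight. For $|w| = n$ and $\mathbf{s} = (s_0, \ldots, s_n) \in \Omega_k^{n+1}$, put
\[
U(w,\mathbf{s}) = \prod_{t=0}^{n-1} \Pi_k(s_t; w_t, s_{t+1}), \qquad U(w) = \sum_{\mathbf{s}} U(w,\mathbf{s}).
\]
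Then $W(w) \leq U(w)$, so $1 \leq Z_n(W) \leq |\Omega_k| e^{n\epsilon_k}$. Given a large $n$, take the least $k$ with $n\epsilon_k \leq 1$. Then $\ln n > (k-1)|\Omega_k|$, so $\ln Z_n(W) \leq \ln |\Omega_k| + 1 = o(\ln n)$. Thus $P(W) = 0$. By Theorem~\ref{realize} and Remark~\ref{majorant}, it remains only to identify the equilibrium states of $W$.

A stationary output law $\mu$ has $\mu(w) \leq W(w)$. So $h(\mu) + \chi_W(\mu) \geq 0$, and $\mu$ is an equilibrium state.

Conversely, let $\nu$ be an equilibrium state. By subadditivity, $H_n(\nu) + \int \ln W(x_{[0,n)})\, d\nu \geq 0$ for every $n$. Fix $k$, take $n \geq k$ with $\ln|\Omega_k| \leq n\epsilon_k$, and define a probability measure by
\[
Q(w,\mathbf{s}) = \nu(w) U(w,\mathbf{s})/U(w).
\]
Compare $Q$ with the law of the finite chain $\widetilde{\Pi}_k$ started from a uniformly chosen state. The relative entropy is at most
\[
\ln|\Omega_k| + n\epsilon_k + \sum_w \nu(w) \ln \frac{\nu(w)}{U(w)} \leq 2n\epsilon_k.
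\]
By the chain rule and Pinsker's inequality, the $Q$-law of $(w_t, s_{t+1})$ given the earlier variables is within $2\sqrt{\epsilon_k}$ of $\widetilde{\Pi}_k(s_t; \cdot)$ in $\ell^1$, on average over $t$ and the path.

Choose $t$ uniformly in $[0,n)$. Let $\lambda_k$ be any measure on $\Omega$ whose projection to $\Omega_k$ is the resulting law of $s_t$. Fix $m$. By coupling one step at a time, the law of $(s_t, w_t, s_{t+1}, \ldots, w_{t+m-1}, s_{t+m})$ under $Q$ is within $O(m\sqrt{\epsilon_k} + m/n)$ of the corresponding law for the true chain started from $\lambda_k$. (The term $m/n$ accounts for $t > n-m$.) Under $Q$, the word $w_t \cdots w_{t+m-1}$ has the law given by $\nu$, and the laws of $s_t$ and $s_{t+1}$ differ by $O(1/n)$. By the Feller property, any weak$^*$ limit of the $\lambda_k$ is therefore stationary and has output law $\nu$.
\end{proof}

By a theorem of Lazar and Lindenstrauss \cite{LL}, every metrizable Choquet simplex $\Sigma$ is an inverse limit of finite-dimensional simplices. That is, there are finite sets $S_k$ and stochastic matrices $M_k$, with rows indexed by $S_{k+1}$ and columns by $S_k$, such that $\Sigma$ is affinely homeomorphic to the set of sequences $p = (p_k)$ of probability vectors with $p_k = p_{k+1}M_k$.

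\begin{example}
Take a summable sequence $\alpha_k \in (0,1)$ and functions $b_k: S_k \to \R$ with $\sum_k \|b_k\|_\infty \leq 1/4$. In state $z$, the chain outputs $1$ with probability $\frac12 + \sum_k b_k(z_k)$, and outputs $0$ otherwise. Independently, each level $k$ rings with probability $\alpha_k$. If $J$ is the highest level which rings, then $z_J, z_{J-1}, \ldots, z_1$ are redrawn in that order, each $z_j$ from $M_j(z_{j+1}, \cdot)$ using the updated $z_{j+1}$. If no level rings, the state is unchanged.
\end{example}

\begin{proof}[Proof of Theorem~\ref{flex}(1)]
For $p \in \Sigma$, let $\lambda_p$ be the measure on $\Omega$ under which $z_k$ has law $p_k$, and has conditional law $M_k(z_{k+1}, \cdot)$ given the higher levels. Each $\lambda_p$ is stationary, since a step only resamples some levels from their conditional law. Conversely, in any stationary version of the chain, the levels $\geq k$ have not changed since the last time one of them rang. At that time $z_k$ was drawn from $M_k(z_{k+1}, \cdot)$. So every stationary law is some $\lambda_p$.

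The output law $\mu_p$ of $\lambda_p$ is affine and continuous in $p$. We must choose the parameters so that (\ref{rows}) holds and $p \mapsto \mu_p$ is injective.

Put $\sigma_k = \sum_{j \geq k} \alpha_j$ and $\tau_k = \sum_{j > k} \|b_j\|_\infty$. The levels above $k$ change the output probabilities by at most $2\tau_k$. They affect the first $k$ levels of the new state only if a level $\geq k$ rings. So the sum in (\ref{rows}) is at most $(1 + 4\tau_k)(1 + |\Omega_k|\sigma_k)$.

We choose $b_1, \alpha_1, b_2, \alpha_2, \ldots$ in turn. Given the earlier choices, consider the truncated chain in which $\alpha_j = 0$ for $j \geq k$ and $b_j = 0$ for $j > k$. In it, $z_k$ is constant, and the lower levels form a finite chain with a unique stationary law. So the frequency of $1$s converges almost surely to $b_k(z_k)$ plus a function of $z_k$ which does not involve $b_k$. We can choose $b_k$, as small as we like, so that these limits are distinct for distinct values of $z_k$.

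There are then a length $m_k$ and disjoint sets $D_s \subset \{0,1\}^{m_k}$, $s \in S_k$, such that from every initial state $z$, the first $m_k$ outputs of the truncated chain lie in $D_{z_k}$ with probability greater than $1 - 1/k$. We require all later choices to be so small that (\ref{rows}) holds for $k$ and $\sigma_k, \tau_k \leq 1/(km_k)$. In the full chain, the same event then has probability greater than $1 - 3/k$.

It follows that $\sum_s |\mu_p(D_s) - p_k(s)| \leq 6/k$. So if $\mu_p = \mu_{p'}$, then $\|p_k - p'_k\|_1 \leq 12/k$ for all $k$. Stochastic matrices do not increase the $\ell^1$ norm, so $\|p_j - p'_j\|_1 \leq 12/k$ for all $j \leq k$, and hence $p = p'$. Lemma~\ref{hidden} completes the proof.
\end{proof}

In the next example each level sets the speed of the level below it. This is a randomized form of the patterns used by Feldman \cite{feldman}.

\begin{example}
Let $S_k = \{1, \ldots, q_k\}$, with $q_1 = 2$ and $q_k = 2^{k+2}$ for $k \geq 2$. In state $z$, the chain outputs $z_1 - 1$. Then, independently for each $k$, it redraws $z_k$ uniformly from $S_k$ with probability $\alpha_k(z_{k+1})$, using the old value of $z_{k+1}$.

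Put $\tau_k = 10^{-3}2^{-k}$. We choose the rates $\alpha_k(i)$ and auxiliary lengths $\ell_k(i)$, for $1 \leq i \leq q_{k+1}$, in lexicographic order of $(k,i)$. The rate $\alpha_k(i) \in (0,\epsilon_k)$ is smaller than all earlier rates, and its product with every earlier length is at most $\tau_k$. The length $\ell_k(i)$ is a proper multiple of all earlier lengths, chosen so large that the following holds. A variable in $S_k$ which is redrawn at rate $\alpha_k(i)$, started anywhere, takes every value with frequency at most $1/q_k + \tau_k$ during $\ell_k(i)$ steps, with probability at least $1 - \tau_k$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{flex}(2)]
The levels above $k$ affect the first $k$ levels only through the rate $\alpha_k(z_{k+1}) < \epsilon_k$, so (\ref{rows}) holds.

Condition on the trajectory of the levels above $k$. The first $k$ levels then form an inhomogeneous Markov chain whose transition probabilities are bounded below. Its transition matrices are doubly stochastic, as one sees by summing over $z_1$, then $z_2$, and so on. So the law of the first $k$ levels tends to the uniform law, uniformly in the initial state. Hence the product of the uniform laws is the only stationary law; call its output law $\mu$.

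Since $P_z(w)$ is continuous in $z$, the probability of seeing $w$ at time $t$ tends to $\mu(w)$ as $t \to \infty$, uniformly in the initial state. Therefore the remote past of $\mu$ is trivial, and $\mu$ has the K-property. By Lemma~\ref{hidden}, it remains to show that $\mu$ is not Bernoulli.

A \emph{$(j,i)$-cell} is an interval $[r\ell_j(i), (r+1)\ell_j(i))$ with $r \in \Z$. Cells of different types are nested or disjoint. Given a trajectory of the stationary chain and a time $t$, put $i = z_{j+1}(t)$. Call $t$ \emph{$j$-typical} if the following hold for the cells containing $t$.
\begin{enumerate}
\item[(a)] $z_{j+1}$ is constant on the $(j, q_{j+1})$-cell.
\item[(b)] On the $(j,i)$-cell, $z_j$ takes every value with frequency at most $1/q_j + \tau_j$.
\item[(c)] If $i > 1$, then $z_j$ is constant on the $(j,i-1)$-cell.
\end{enumerate}
Condition (a) fails with probability at most $\tau_{j+1}$. Given a trajectory of the levels above $j$ which satisfies (a), each of (b) and (c) fails with probability at most $\tau_j$. So $t$ fails to be $j$-typical with probability at most $3\tau_j$.

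Fix $k$, and let $n = \ell_k(q_{k+1})$. Call a trajectory \emph{good} if $z_{k+1}$ is constant on $[0,n)$ and all but a proportion $0.03$ of the times in $[0,n)$ are $j$-typical for every $j \leq k$. By Markov's inequality, a trajectory is good with probability at least $0.89$. Let $G$ and $G'$ be the sets of output words of length $n$ of good trajectories with $z_{k+1} \leq q_{k+1}/2$ and $z_{k+1} > q_{k+1}/2$ respectively. Then $\mu(G), \mu(G') \geq 0.39$.

Take good trajectories $z, z'$ of these two kinds. At any time in $[0,n)$ at which their outputs agree, there is $j \leq k$ with
\begin{equation}\label{agree}
z_j = z'_j \quad \text{and} \quad z_{j+1} \neq z'_{j+1}.
\end{equation}
Fix $j$. Consider a time $t$ which is $j$-typical for both trajectories and has $z_{j+1}(t) \neq z'_{j+1}(t)$. Let $i$ be the smaller of these two values, and let $I_t$ be the $(j,i)$-cell containing $t$. By (a), $z_{j+1}$ and $z'_{j+1}$ are constant on $I_t$, so any two cells $I_t$ are equal or disjoint. On $I_t$, one of $z_j, z'_j$ is constant by (c), and the other takes that value with frequency at most $1/q_j + \tau_j$ by (b).

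So the times which satisfy (\ref{agree}) and are $j$-typical for both trajectories make up a proportion at most $1/q_j + \tau_j$ of $[0,n)$. In total, the outputs agree on a proportion at most
\[
0.06 + \sum_j (1/q_j + \tau_j) < 0.7.
\]
Let $F$ be the normalized Hamming distance from $x_{[0,n)}$ to $G$. Then $F = 0$ on $G$ and $F \geq 0.3$ on $G'$. Hence $\int |F - a|\, d\mu > 0.1$ for every constant $a$, and this holds for arbitrarily large $n$.

Suppose that $\mu$ were Bernoulli. Then it would be a stationary coding of an i.i.d.\ process. Approximate this by a coding with a finite window, which errs at each coordinate with probability at most $0.01$. This changes $F$ by at most $0.01$ in $L^1$. For the finite coding, $F$ has variance $O(1/n)$ by the Efron--Stein inequality. This is a contradiction for large $n$.
\end{proof}

For pressure functions we use $\beta$-shifts, following \cite{KQ}. Let $A = \{0, \ldots, q-1\}$. For $1 < \beta \leq q$, let $\mathcal{L}_n(\beta)$ be the set of words of length $n$ which begin greedy $\beta$-expansions of points of $[0,1)$. Put $\mathcal{L}_n(1) = \{0^n\}$. These languages are closed under subwords and increase with $\beta$ \cite{parry}. They satisfy
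\[
\beta^n \leq |\mathcal{L}_n(\beta)| \leq (n+1)\beta^n.
\]
Indeed, a cylinder interval of order $n$ has length at most $\beta^{-n}$, with equality unless it is the last one in its parent interval. The latter gives $|\mathcal{L}_n(\beta)| - |\mathcal{L}_{n-1}(\beta)| \leq \beta^n$, as in \cite{renyi}.

\begin{example}
Given a continuous $\psi$ on $A^{\Z}$, let $\Gamma \subset [0, \ln q] \times \R$ be the set of pairs $(h(\mu), \int \psi\, d\mu)$ for invariant $\mu$. For $|w| = n \geq 2$, define
\[
W(w) = \sup\{e^{nv} : (h,v) \in \Gamma,\ w \in \mathcal{L}_n(e^h)\},
\]
with $W(w) = 0$ if there is no such pair. For every letter $a$, let $W(a) = \sup_{(h,v) \in \Gamma} e^v$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{flex}(3)]
The function $W$ is a weight, because the languages are closed under subwords. Fix $t \geq 1$, and put $P = P(t\psi) = \sup_\Gamma (h + tv)$. Each $(h,v) \in \Gamma$ gives $Z_n(W^t) \geq e^{n(h + tv)}$, so $P(W^t) \geq P$.

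For the upper bound, group the pairs by $j = \lfloor nh \rfloor$. A pair in group $j$ has $e^{tnv} \leq e^{nP - j}$. All of its words lie in $\mathcal{L}_n(\min(q, e^{(j+1)/n}))$, which has at most $(n+1)e^{j+1}$ elements. So for $n \geq 2$,
\[
Z_n(W^t) \leq e(n+1)(n \ln q + 1)e^{nP}.
\]
Also $Z_1(W^t) \leq qe^P$, since $h \geq 0$ on $\Gamma$. Thus $P(W^t) = P(t\psi)$, and the excess of $W^t$ is at most $2\ln n + K$, with $K$ independent of $t$. Apply Theorem~\ref{realize} with $\rho(n) = 2\ln n + \max(K,2)$.
\end{proof}

Finally, we turn to gaps. Cecchi-Bernales and Donoso \cite{CD} proved that every metrizable Choquet simplex is the simplex of invariant measures of a subshift whose number of words of length $n$ is $o(p_n)$, for any prescribed sequence with $p_n/n \to \infty$.

\begin{proof}[Proof of Theorem~\ref{flex}(4)]
Let $Y_0$ be such a subshift for $\Sigma$, with $O(n^2)$ words of length $n$, and let $Y = Y_0 \times \{1, \ldots, q\}^{\Z}$. Then $Y$ has entropy $h = \ln q$. It satisfies the hypothesis of Theorem~\ref{hull} with $\rho(n) = 2\ln n + K$, where $K \geq 2$ does not depend on $q$.

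Since $Y_0$ has entropy zero, a measure of maximal entropy on $Y$ has the uniform Bernoulli measure as its second marginal. Bernoulli systems are disjoint from systems of entropy zero, so such a measure is a product. Conversely, every such product has entropy $\ln q$. So the measures of maximal entropy on $Y$ form a copy of $\Sigma$.

The hypotheses on $f$ give $\epsilon > 0$ with $f(n) \geq \epsilon(1 + \ln n)$ for all $n$. So $f$ satisfies the inequality in Theorem~\ref{hull} once $q$ is large, and that theorem completes the proof.
\end{proof}

\end{document}
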